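\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\bsep}{\beta_{\mathrm{sep}}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cox}{\hfill$\Box$}

\begin{document}
\title{The complete Gibbs-non-Gibbs diagram of the fuzzy Potts model with a Kac-type interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide whether the fuzzy Kac-Potts model on the $d$-dimensional torus is Gibbs, for every continuous interaction $J\ge0$, every partition of the colors and every temperature, and we characterize its bad profiles. The answer departs from the mean-field one in two ways. First, classes of size two destroy the Gibbs property beyond a sharp threshold, which is given by a spectral partition problem. This threshold is infinite for strictly positive $J$, the case treated by Henning, Kraaij and K\"ulske, but for radial interactions of short range it lies below all mean-field thresholds. Second, at the mean-field threshold itself the Gibbs property depends on the error in the Riemann sums of $J$. This corrects the endpoint case of the earlier theorems.
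\end{abstract}

\section{Introduction}

A Gibbs measure which is observed through a local map need not remain Gibbs. The hidden variables may undergo a phase transition, and the conditional probabilities of the observed variables may then be discontinuous in the conditioning. A standard example is the fuzzy Potts model, in which the $q$ colors of a Potts model (PM) are grouped into classes of sizes $r_1,\dots,r_s$ and only the class of each spin is seen. It has been studied on the lattice \cite{MV95,Ha03}, on trees and in mean field \cite{HK04}. The mean-field model is Gibbs exactly for $\beta<\beta_c(r_*)$, where $r_*$ is the smallest class size that is at least three and $\beta_c(r)$ is the critical inverse temperature of the $r$-state PM. Classes of size two, the \emph{Ising classes}, have no effect on this threshold.

Kac models combine long-range interactions with a spatial structure, and a notion of Gibbsianness for them was introduced in \cite{FHM14}. Jahnel and K\"ulske \cite{JK17} considered the fuzzy Kac-Potts model (fuzzy KPM) with a continuous interaction $J\ge0$ and found the mean-field threshold when there are no Ising classes. They asked whether low-temperature Ising classes can cause a new transition, driven by spatial inhomogeneity. Henning, Kraaij and K\"ulske \cite{HKK19} showed that they cannot if $J$ is strictly positive on the whole torus. This hypothesis excludes interactions of finite range.

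Our main result, Theorem \ref{main}, settles the problem for all $J\ge0$. The transition asked for in \cite{JK17} does occur, and we find its exact location $\bsep(J)$. For radial interactions of range $R\to0$, $\bsep(J)$ tends to the critical point of the Ising model, so that Ising classes are then the first to destroy the Gibbs property. The theorem also shows that the model can be Gibbs at $\beta=\beta_c(r_*)$, even for strictly positive $J$, contrary to what is stated in \cite{JK17,HKK19}. Theorem \ref{profiles} describes the bad profiles for all values of the parameters.

\subsection{Strategy of proof and further results}

As in \cite{JK17}, we express the single-site kernels through diluted KPMs, one for each class. In Proposition \ref{structure} we describe the equilibrium profiles of these models for any number of colors and any dilution. The ordered region consists of finitely many islands which do not interact. On each island one color dominates and the other colors have equal density.

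There are then two sources of discontinuity: several magnetization profiles may coexist, or a site may interact with two islands. In the second case the islands choose their dominant colors independently, while an arbitrarily thin bridge forces them to agree. Switching a hidden connection on and off in this way is an idea familiar from lattices and trees \cite{Ha03,HK04}. A comparison lemma shows that each source produces a jump of the kernel, and that jumps from different classes cannot cancel.

The comparison needs room to increase the density of a class. There is none if one class fills the torus. For this case we compute the relative weights of the phases of the critical KPM in Proposition \ref{weights}.

\section{Model and main results}

\subsection{The Kac-Potts model}

Let $\T=\R^d/\Z^d$, $\Delta_n=\Z^d/n\Z^d$ and $N=n^d$. Throughout, $\beta>0$ and $J\ge0$ is a continuous even function on $\T$ with $\int J=1$. For $\Lambda\subset\Delta_n$, the KPM on $\Lambda$ with $r$ colors is the probability measure
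\[
\mu_{\Lambda,r}(\sigma)\propto\exp\Big(\frac12\sum_{x,y\in\Lambda}K_{xy}1_{\sigma(x)=\sigma(y)}\Big),\qquad K_{xy}:=\frac\beta N J\Big(\frac{x-y}n\Big),
\]
on $\{1,\dots,r\}^\Lambda$. The factor $1/2$ gives the critical temperatures their usual values. To pass to the Hamiltonian of \cite{JK17,HKK19}, halve all inverse temperatures.

We first recall the mean-field phase diagram. For a probability vector $p\in\R^r$ put $\phi_b(p):=\frac b2|p|^2-\sum_ap_a\log p_a$. Let $\eq$ be the equidistribution, $e_a$ the $a$-th unit vector and $\mathbf p^a(m):=(1-m)\eq+me_a$ for $m\in[0,1]$. For $r\ge2$,
\[
\phi_b(\mathbf p^a(m))=\phi_b(\eq)+\frac{r-1}r\Big(\frac b2m^2-I_r(m)\Big),\quad I_r(m):=\int_0^m\log\frac{1+(r-1)t}{1-t}\,dt .
\]
The critical values $\beta_c(2)=2$ and $\beta_c(r)=2\frac{r-1}{r-2}\log(r-1)$, $r\ge3$, increase strictly with $r$. By the Ellis-Wang Theorem \cite{EW90} and its classical analogue for $r=2$, the only maximizer of $\phi_b$ is $\eq$ if $b<\beta_c(r)$. If $b>\beta_c(r)$, the maximizers are the $r$ vectors $\mathbf p^a(m)$ for a single value $m>0$. If $b=\beta_c(r)$, they are $\eq$ and the vectors $\mathbf p^a(m_c)$ with $m_c=(r-2)/(r-1)$.

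A \emph{density} is a measurable function $\rho:\T\to[0,1]$. Relations between measurable sets or functions are understood up to null sets, $|E|$ is the Lebesgue measure of $E$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\T)$. We write $\Lambda_n\Rightarrow\rho$ if $N^{-1}\sum_{x\in\Lambda_n}\delta_{x/n}$ converges weakly to $\rho(u)du$. For a function $p$ from $\{\rho>0\}$ to the probability vectors in $\R^r$ let
\[
\Phi_\rho(p):=\frac\beta2\sum_{a=1}^r\langle\rho p_a,J*(\rho p_a)\rangle-\int\rho\sum_{a=1}^rp_a\log p_a ,
\]
and let $\MM_r(\rho)$ be the set of maximizers. We use the diluted large deviation principle \cite[Proposition 2.5]{JK17}, see also \cite[Section 2.4]{HKK19}, through the following consequence, which is trivial for $\rho=0$.

\medskip\noindent
\textbf{(LD)} \emph{The set $\MM_r(\rho)$ is not empty. If $\Lambda_n\Rightarrow\rho$, then under $\mu_{\Lambda_n,r}$ the vector of measures $(N^{-1}\sum_{x\in\Lambda_n}1_{\sigma(x)=a}\delta_{x/n})_{a\le r}$ lies in any given weak neighborhood of $\{\rho p\,du:p\in\MM_r(\rho)\}$, except with probability exponentially small in $N$.}

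\medskip
The interaction defines a notion of connectedness. For $E\subset\T$ let $\Gamma(E):=\{J*1_E>0\}$ be the open set of points that interact with $E$. Two sets $E_1,E_2$ are \emph{separated} if they are disjoint and $\langle1_{E_1},J*1_{E_2}\rangle=0$. The latter condition means that $E_1\cap\Gamma(E_2)$ is null. A set of positive measure is \emph{connected} if it is not the union of two separated sets of positive measure.

For $r\ge2$ let $\WW_r(\rho)$ be the set of maximizers of the scalar functional
\[
\Psi_\rho(w):=\frac\beta2\langle w,J*w\rangle-\int_{\{\rho>0\}}\rho\,I_r(w/\rho),\qquad0\le w\le\rho .
\]
We also put $\WW_1(\rho):=\{0\}$.

\begin{prop}\label{structure}
Let $r\ge2$ and let $\rho$ be a density.

(a) Every $w\in\WW_r(\rho)$ satisfies
\begin{equation}\label{EL}
w=\rho f_r(\beta J*w),\qquad f_r(g):=\frac{e^g-1}{e^g+r-1}.
\end{equation}
The set $\{w>0\}$ is in a unique way a finite union of pairwise separated connected sets, the \emph{islands} of $w$. Each island $C$ satisfies
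\begin{equation}\label{island}
\Gamma(C)\cap\{\rho>0\}=C .
\end{equation}

(b) The elements of $\MM_r(\rho)$ are exactly the functions obtained by choosing $w\in\WW_r(\rho)$ and a color $a_i$ for each island $C_i$ of $w$, and setting $p=\mathbf p^{a_i}(w/\rho)$ on $C_i$ and $p=\eq$ elsewhere.

(c) $\WW_r(\rho)$ has a smallest element $\underline w$ and a largest element $\overline w$. If $r=2$, then $\underline w=\overline w$.
\end{prop}

For $r=2$ and $J>0$ this description of the maximizers is the main technical result of \cite{HKK19}.

At a first-order transition, large deviations do not tell which phase is seen. We show that this is decided by
\[
D_n:=\sum_{x\in\Delta_n}J(x/n)-n^d .
\]
Note that $D_n=o(N)$ by continuity of $J$.

\begin{prop}\label{weights}
Let $r\ge3$ and $\beta=\beta_c(r)$. Let $\omega_n$ be the probability under $\mu_{\Delta_n,r}$ that some color occupies more than half of the sites. Then
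\[
\log\frac{\omega_n}{1-\omega_n}=\Big(\frac{r-2}r\log(r-1)+o(1)\Big)D_n+O(1).
\]
In particular, $\omega_n\to0$ if and only if $D_n\to-\infty$.
\end{prop}

For $J\equiv1$ the weights of the phases were computed in \cite{EW90}. See \cite{DZ25} for the corresponding question on locally tree-like graphs.

\subsection{The fuzzy Kac-Potts model}

Partition $\{1,\dots,q\}$ into classes of sizes $r_1,\dots,r_s$, where $1<s<q$. The fuzzy KPM is the law of the class labels under $\mu_{\Delta_n,q}$. A \emph{profile} is a vector $\alpha=(\rho_1,\dots,\rho_s)$ of densities with sum one. The set of profiles carries the weak topology of measures, which is metrizable.

For $u\in\T$ let $x_n=\lfloor nu\rfloor$. Let $\gamma_n^u(k|\eta)$ be the conditional probability that $x_n$ has label $k$, given the labels $\eta$ on $\Delta_n\setminus\{x_n\}$. We write $\eta_n\to\alpha$ if $\eta_n^{-1}(k)\Rightarrow\rho_k$ for all $k$. Every profile is such a limit, as one sees by filling slowly shrinking cubes with labels in the right proportions.

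\begin{defn}
A profile $\alpha$ is \textbf{regular} if for all $u$ and $k$ the limit $\gamma^u(k|\alpha)=\lim_n\gamma_n^u(k|\eta_n)$ exists and is the same for all sequences $\eta_n\to\alpha$. It is \textbf{good} if all profiles in some neighborhood of it are regular, and \textbf{bad} otherwise. The fuzzy KPM is \textbf{Gibbs} if it has no bad profiles.
\end{defn}

These are the notions of good, bad and Gibbs of \cite[Definition 2.2]{JK17}. We only use that $x_n/n\to u$, so our results also hold for the variant in \cite{HKK19}. Given the labels, the spins of different classes are independent. Summing over the color of $x_n$ gives the representation of \cite[Proposition 2.4]{JK17},
\begin{equation}\label{kernel}
\gamma_n^u(k|\eta)=\frac{A_{n,r_k}(\eta^{-1}(k))}{\sum_{l=1}^sA_{n,r_l}(\eta^{-1}(l))},
\end{equation}
where, for $\Lambda\subset\Delta_n\setminus\{x_n\}$,
\begin{equation}\label{defA}
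A_{n,r}(\Lambda):=\mu_{\Lambda,r}[X_\Lambda],\qquad X_\Lambda:=\sum_{a=1}^r\exp\Big(\sum_{y\in\Lambda}K_{x_ny}1_{\sigma(y)=a}\Big).
\end{equation}

To define the new threshold, let
\[
\lambda(E):=\sup\{\langle f,J*f\rangle:\ \|f\|_2=1,\ f=0\text{ outside }E\}
\]
and
\[
\kappa(J):=\sup_{E_1,E_2}\min\{\lambda(E_1),\lambda(E_2)\},\qquad\bsep(J):=\frac2{\kappa(J)} .
\]
The supremum is over separated pairs of sets of positive measure, with the conventions $\sup\emptyset=0$ and $2/0=\infty$. Let $r_*:=\min\{r_k:r_k\ge3\}$, and put $\beta_c(r_*):=\infty$ if there is no such class. We can now state the main result.

\begin{thm}\label{main}
The fuzzy KPM is Gibbs if and only if both of the following conditions hold.

(i) No class has size two, or $\beta\le\bsep(J)$.

(ii) Either $\beta<\beta_c(r_*)$, or $\beta=\beta_c(r_*)$ and $D_n\to-\infty$.
\end{thm}

The next proposition locates $\bsep$. Write $\hat J(\ell)=\int J(z)\cos(2\pi\ell\cdot z)dz$ for $\ell\in\Z^d$.

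\begin{prop}\label{values}
(a) $\bsep(J)\ge2/\sup_{\ell\ne0}\hat J(\ell)>2$. If $\{J=0\}$ has empty interior, then $\bsep(J)=\infty$. If it has an interior point and $J(0)>0$, then $\bsep(J)<\infty$.

(b) Let $d=1$, let $J$ be nonincreasing on $[0,\frac12]$, and let $\{J>0\}=(-R,R)$ with $R<\frac12$. Then $\bsep(J)=2/\lambda([0,\frac12-R])$. For $J(x)=4(1-4|x|)_+$ this equals $4z^2\approx2.96$, where $z\in(0,\pi/2)$ solves $z\tan z=1$.

(c) Let $j$ be a continuous radial probability density on $\R^d$ supported in the unit ball, let $v=\int z_1^2j(z)dz$, and let $J_R(x)=R^{-d}j(x/R)$. Then
\[
\bsep(J_R)=2+4\pi^2vR^2+O(R^3)\qquad\text{as }R\downarrow0 .
\]
\end{prop}

We derive Theorem \ref{main} from a classification of all profiles. Call $\alpha$ \emph{saturated} if there is a class $k$ with $\rho_k\equiv1$, $r_k\ge3$ and $\beta=\beta_c(r_k)$. Put
\[
\psi_r(g):=\frac1r\,e^{-g/r}(e^g+r-1).
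\]

\begin{thm}\label{profiles}
(i) A profile which is not saturated is regular if and only if, for every $k$, the set $\WW_{r_k}(\rho_k)$ has a single element $w_k$ and the sets $\Gamma(C)$, with $C$ an island of $w_k$, are pairwise disjoint. In that case, as a function of $k$,
\begin{equation}\label{limit}
\gamma^u(k|\alpha)\propto r_k\exp\big(\beta r_k^{-1}J*\rho_k(u)\big)\,\psi_{r_k}\big(\beta J*w_k(u)\big).
\end{equation}

(ii) A saturated profile is regular if and only if $D_n\to-\infty$. In that case \eqref{limit} holds with all $w_k=0$.

(iii) Let $\UU$ be the set of profiles for which, for some $k$, the maximizer of $\Phi_{\rho_k}$ with $r_k$ colors is not unique up to a global permutation of the colors. If $D_n\to-\infty$, remove the saturated profiles from $\UU$. Then the set of bad profiles is the closure of $\UU$.
\end{thm}

\noindent\textbf{Remarks:}
1) Take $q=3$ and class sizes $(2,1)$. This model is Gibbs at all temperatures in mean field \cite{HK04} and for $J>0$ \cite{HKK19}. For $J(x)=4(1-4|x|)_+$ it is Gibbs exactly when $\beta\le4z^2$. In the setting of Proposition \ref{values}(c), $\bsep(J_R)<\beta_c(3)=4\log2$ for small $R$. So for any partition with an Ising class the threshold is then $\bsep(J_R)$.

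\smallskip\noindent
2) If $J\in C^{d+1}$, then $D_n=N\sum_{\ell\ne0}\hat J(n\ell)\to0$, and condition (ii) of Theorem \ref{main} reads $\beta<\beta_c(r_*)$. On the other hand, the strictly positive interaction $J(x)=\frac12+3x_1(1-x_1)$, $x_1\in[0,1]$, has $D_n=-\frac12n^{d-2}$, which tends to $-\infty$ for $d\ge3$. A strictly positive example in every dimension is
\[
J(x)=1-\frac14\sum_{i\ge1}i^{-3/2}\cos(2\pi\,i!\,x_1),\qquad D_n=-\frac N4\sum_{i:\,n\mid i!}i^{-3/2}\le-\frac12n^{d-1/2}.
\]
In these examples the model is Gibbs at $\beta=\beta_c(r_*)$. Hence the non-Gibbsianness asserted for $\beta\ge\beta_c(r_*)$ in \cite[Theorem 2.7(ii)]{JK17} and \cite[Theorem 2.6(c)]{HKK19} can fail in the case of equality. The proof in \cite{JK17} raises the density of a class above $\beta_c(r_*)/\beta$, which is possible only if $\beta>\beta_c(r_*)$.

\smallskip\noindent
3) Since $\psi_2(g)=\cosh(g/2)$, formula \eqref{limit} contains the limiting kernels found in \cite{JK17,HKK19}.

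\section{Proofs}

We begin with two facts about separated sets.

\begin{lem}\label{sep}
(a) $\T$ is connected.

(b) Let $C_0,\dots,C_L$ be pairwise separated and let $\e>0$. There are compact sets $F_i\subset C_i$ with $|C_i\setminus F_i|<\e$, and disjoint open sets $U_i\supset F_i$, such that $J$ vanishes at every point of $U_i-U_j$ for $i\ne j$.
\end{lem}

\noindent\textbf{Proof:}
(a) If $E$ is separated from its complement, then $1_E=J*1_E$ almost everywhere. The function $J*1_E$ is continuous. So it takes only the values $0$ and $1$, and it is constant.

(b) We use the argument of Steinhaus. For $i\ne j$ the function $\vartheta(z)=|C_i\cap(C_j+z)|$ is continuous and $\int J\vartheta=0$. Hence $J$ vanishes on the open set $\{\vartheta>0\}$. This set contains $x-y$ whenever $x$ and $y$ are Lebesgue density points of $C_i$ and $C_j$. By inner regularity choose disjoint compact sets $F_i\subset C_i$ of density points with $|C_i\setminus F_i|<\e$. Then $F_i-F_j$ is a compact subset of the interior of $\{J=0\}$, and sufficiently small neighborhoods $U_i$ of the $F_i$ will do. \Cox

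\subsection{Proof of Proposition \ref{structure}}

Write $S(p|p')=\sum_ap_a\log(p_a/p'_a)$ for the relative entropy.

\medskip\noindent
\textbf{Step 1: Stationarity.} Let $p\in\MM_r(\rho)$, $h_a=\beta J*(\rho p_a)$ and $\hat p_a=e^{h_a}/\sum_be^{h_b}$. By concavity of the entropy,
\[
\Phi_\rho(p+t(\hat p-p))-\Phi_\rho(p)\ge t\int\rho\,S(p|\hat p)-O(t^2),\qquad t\downarrow0 .
\]
Hence $p=\hat p$ on $\{\rho>0\}$. In particular $p_a\ge e^{-\beta}/r$.

\medskip\noindent
\textbf{Step 2: Only one color dominates.} Sort the entries of $p$ decreasingly at every point, as is done for block spin models in \cite{KLS20}. This preserves the entropy and does not decrease any scalar product $p(x)\cdot p(y)$, so it yields another maximizer. Consider therefore a maximizer with $p_1\ge\dots\ge p_r$, and put $\delta=p_2-p_r$. By Step 1, $\beta J*(\rho\delta)=\log(p_2/p_r)$ on $\{\rho>0\}$. The second derivative of $\Phi_\rho$ in the direction $\delta(e_1-e_2)$ is thus
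\[
2\beta\langle\rho\delta,J*(\rho\delta)\rangle-\int\rho\delta^2\Big(\frac1{p_1}+\frac1{p_2}\Big)\ge2\int\rho\delta\Big(\log\frac{p_2}{p_r}-1+\frac{p_r}{p_2}\Big).
\]
The left side is at most zero, and the last bracket is positive where $\delta>0$. So $\delta=0$, which means that $p=\mathbf p^1(w/\rho)$ with $w=\rho(p_1-p_2)$.

It follows that every maximizer has the form $p(x)=\mathbf p^{a(x)}(w(x)/\rho(x))$ with $0\le w\le\rho$ and a measurable color $a(x)$. For any $p$ of this form,
\begin{equation}\label{reduce}
\Phi_\rho(p)=\Phi_\rho(\eq)+\frac{r-1}r\Psi_\rho(w)-\frac\beta2\iint J(x-y)w(x)w(y)1_{a(x)\ne a(y)}\,dx\,dy .
\end{equation}
Hence $p$ is a maximizer if and only if $w\in\WW_r(\rho)$ and the last integral vanishes. In particular $\WW_r(\rho)\ne\emptyset$. Step 1 applied to $\mathbf p^1(w/\rho)$ gives \eqref{EL}.

\medskip\noindent
\textbf{Step 3: Islands.} Let $C\subset\{w>0\}$ have positive measure and be separated from the rest of $\{w>0\}$. Since $f_r(g)\le g$, equation \eqref{EL} gives $0<w\le\beta J*(w1_C)$ on $C$. Therefore $C\subset\Gamma(C)$, and taking the essential supremum over $C$ gives $|C|\ge(\beta\|J\|_\infty)^{-1}$. So we can partition $\{w>0\}$ into a maximal finite number of pairwise separated sets of positive measure, and these are connected. Any connected subset of $\{w>0\}$ lies in one of them, which gives uniqueness.

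If $C$ is an island, then $w>0$ on $\Gamma(C)\cap\{\rho>0\}$ by \eqref{EL}, while $\Gamma(C)$ misses the other islands. This proves \eqref{island} and completes (a). The last integral in \eqref{reduce} vanishes exactly when $a(\cdot)$ is constant on each island, which proves (b).

\medskip\noindent
\textbf{Step 4: Order.} The following lemma is a supermodularity argument in the manner of Topkis \cite{To78}.

\begin{lem}\label{compare}
Let $r\ge2$, $\rho\le\rho'$, $w\in\WW_r(\rho)$ and $w'\in\WW_r(\rho')$. Then $w\wedge w'\in\WW_r(\rho)$ and $w\vee w'\in\WW_r(\rho')$. Moreover $w\le w'$ in each of the following cases:

(a) $\rho<\rho'$ on $\{\rho>0\}$;

(b) $\rho'>0$ almost everywhere, and $\rho<\rho'$ on a set of positive measure.
\end{lem}

\noindent\textbf{Proof:}
With $E=\{w>w'\}$ we have
\begin{align*}
0&\ge\Psi_\rho(w\wedge w')+\Psi_{\rho'}(w\vee w')-\Psi_\rho(w)-\Psi_{\rho'}(w')\\
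&=\beta\langle(w-w')_+,J*(w'-w)_+\rangle+\int_E\int_{w'(x)}^{w(x)}\Big[I_r'\Big(\frac t{\rho(x)}\Big)-I_r'\Big(\frac t{\rho'(x)}\Big)\Big]dt\,dx .
\end{align*}
Since $I_r'$ is strictly increasing, both terms are nonnegative, and so both vanish. This proves the first claim and shows that $\rho=\rho'$ on $E$. In case (a), $E$ is null because $E\subset\{\rho>0\}$. In case (b), note that $w'$ and $w\vee w'$ both solve \eqref{EL} with $\rho'$, and that $f_r$ is strictly increasing. Hence $w\vee w'>w'$ on $\Gamma(E)$, that is, $\Gamma(E)\subset E$. By Lemma \ref{sep}(a), $E$ is null or has full measure. The latter would give $\rho=\rho'$. \Cox

\medskip
Convolution with $J$ is compact on $L^2$, and the entropy term of $\Psi_\rho$ is continuous and concave. So $\Psi_\rho$ is weakly upper semicontinuous and $\WW_r(\rho)$ is weakly compact. Let $\overline w$ maximize $\int w$ over $\WW_r(\rho)$. For any $w\in\WW_r(\rho)$ the lemma gives $w\vee\overline w\in\WW_r(\rho)$, whence $w\le\overline w$. The smallest element is found in the same way.

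Finally let $r=2$. The map $(t,t')\mapsto\sqrt{tt'}$ is concave, and $I_2(m)=\sum_{i\ge1}m^{2i}/(i(2i-1))$ is a strictly convex function of $m^2$. Thus $\Psi_\rho$ is strictly concave as a function of $w^2$, and its maximizer is unique. \Cox

\medskip
We also record the cases which reduce to mean field. The argument is essentially that of \cite{JK17}.

\begin{lem}\label{flat}
Let $r\ge2$.

(a) If $\rho\equiv c>0$, then $\WW_r(\rho)$ is a single constant, unless $r\ge3$ and $\beta c=\beta_c(r)$. In that case $\WW_r(\rho)=\{0,cm_c\}$.

(b) If $\beta\le\beta_c(r)$, then $\WW_r(\rho)=\{0\}$, except possibly when $\beta=\beta_c(r)$ and $\rho\equiv1$.
\end{lem}

\noindent\textbf{Proof:}
As $\hat J(\ell)<1$ for $\ell\ne0$, we have $\langle w,J*w\rangle\le\int w^2$ with equality only for constant $w$. Writing $w=\rho m$, we get
\[
\Psi_\rho(w)\le\int\rho\Big(\frac{\beta\rho}2m^2-I_r(m)\Big)
\]
with the same case of equality. So (a) follows from the Ellis-Wang Theorem. In (b) the bracket is at most zero, and $\Psi_\rho(0)=0$. A nonzero maximizer must therefore be a positive constant for which the bracket vanishes almost everywhere. This forces $\beta\rho\equiv\beta_c(r)$. \Cox

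\subsection{Proof of Proposition \ref{weights}}

\textbf{Step 1: The phases.} Put $p^0=\eq$ and $p^i=\mathbf p^i(m_c)$ for $1\le i\le r$. By Lemma \ref{flat}(a), Lemma \ref{sep}(a) and Proposition \ref{structure}(b), these constants are the elements of $\MM_r(1)$. For $\xi\in\R^r$ with $\sum_a\xi_a=0$ we have
\begin{equation}\label{hess}
\sum_a\xi_a^2/p^i_a\ge r|\xi|^2 .
\end{equation}
This is an equality for $i=0$. The vector $p^1$ has first entry $(r-1)/r$ and other entries $1/(r(r-1))$. So for $i=1$ the difference of the two sides is $r(r-2)[\sum_{a\ge2}\xi_a^2-\xi_1^2/(r-1)]$, which is nonnegative by the Cauchy-Schwarz inequality.

Moreover $\beta<r$, by the inequality $2\log t<t-1/t$ at $t=r-1$. Thus each $p^i$ is a nondegenerate maximum of $\phi_\beta$ on the simplex. It continues to a smooth curve $p^i(b)$ of critical points of $\phi_b$ for $b$ near $\beta$, and $\frac d{db}\phi_b(p^i(b))=\frac12|p^i(b)|^2$.

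All row sums of $K$ equal $b_n:=\beta(1+D_n/N)$, and $b_n\to\beta$. Put $\varphi_n^i:=\phi_{b_n}(p^i(b_n))$. Since $|p^i|^2-|p^0|^2=\frac{r-1}rm_c^2$ for $i\ge1$, we obtain
\begin{equation}\label{gap}
N(\varphi_n^i-\varphi_n^0)=\Big(\frac{r-2}r\log(r-1)+o(1)\Big)D_n,\qquad1\le i\le r .
\end{equation}

\medskip\noindent
\textbf{Step 2: Change of measure.} Fix $i$ and write $p=p^i(b_n)$. Let $\mathbb P$ be the law of independent spins with distribution $p$, and let $Y_x=e_{\sigma(x)}-p$. For a matrix $M$ put $Q_M=\frac12\sum_{x,y}M_{xy}Y_x\cdot Y_y$. Then
\[
\frac12\sum_{x,y}K_{xy}1_{\sigma(x)=\sigma(y)}=Q_K+b_n\sum_xp_{\sigma(x)}-\frac{Nb_n}2|p|^2 .
\]
Since $p$ is critical, $b_np_a-\log p_a$ does not depend on $a$. Averaging it with the weights $p_a$ shows that it equals $\varphi_n^i+\frac{b_n}2|p|^2$. With $Z_n$ the partition function, it follows that for every event $G$,
\begin{equation}\label{tilt}
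Z_n\,\mu_{\Delta_n,r}(G)=e^{N\varphi_n^i}\,\mathbb E[e^{Q_K};G].
\end{equation}

The Hanson-Wright inequality \cite[Theorem 1.1]{RV13} states that for a vector $V$ of independent centered variables in $[-1,1]$,
\[
\mathbb P\big(|V^TMV-\mathbb EV^TMV|>t\big)\le2\exp\big(-c\min\{t^2/\|M\|_{\rm HS}^2,\ t/\|M\|\}\big),
\]
with an absolute constant $c>0$. If all $|M_{xy}|\le\delta/N$, then $\|M\|$, $\|M\|_{\rm HS}$ and $|\mathbb EV^TMV|$ are at most $\delta$. Applying the inequality to each of the $r$ coordinates of $Y$, we get for such $M$
\begin{equation}\label{HW}
\mathbb P(|Q_M|>\delta t)\le C_0e^{-c_0t},\qquad t\ge0,
\end{equation}
where $c_0,C_0>0$ depend only on $r$.

\medskip\noindent
\textbf{Step 3: Each phase contributes a factor of order one.} Choose $\beta<b'<b''<r$ and $\theta>1$ with $\theta\beta<b'$. Let $\theta'$ be the conjugate exponent and $\delta=c_0/(2\theta')$. By \eqref{hess} there is $\e\in(0,1/6)$ with the following property. For all $i$, all large $n$ and all $|\xi|\le2\e$ with $\sum_a\xi_a=0$, the entries of $p+\xi$ are bounded away from zero and
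\begin{equation}\label{ent}
S(p+\xi|p)\ge\tfrac12b''|\xi|^2 .
\end{equation}
Partition $\T$ into finitely many congruent cubes, so small that $\beta J(x-y)$ oscillates by at most $\delta$ on each product of two cubes. Let $N_j$ be the number of sites $x$ with $x/n$ in cube $j$. Let $G_i$ be the event that in every cube the vector of color frequencies is within distance $\e$ of $p^i$. We claim that
\begin{equation}\label{orderone}
\log\mathbb E[e^{Q_K};G_i]=O(1).
\end{equation}
The lower bound holds because $\mathbb P(G_i)\to1$ and because $Q_K$ is tight, by \eqref{HW} with $\beta\|J\|_\infty$ in place of $\delta$.

For the upper bound let $\Pi$ be the orthogonal projection that averages over cubes, and let $\bar K=\Pi K\Pi$. By H\"older's inequality,
\[
\mathbb E[e^{Q_K};G_i]\le\mathbb E[e^{\theta Q_{\bar K}};G_i]^{1/\theta}\;\mathbb E[e^{\theta'Q_{K-\bar K}}]^{1/\theta'} .
\]
The entries of $K-\bar K$ are at most $\delta/N$ in modulus, so the second factor is bounded by \eqref{HW}. Let $\xi_j$ be the mean of $Y_x$ over cube $j$. The matrix $K$ is symmetric with nonnegative entries and row sums $b_n$, so $\|K\|=b_n$ and $Q_{\bar K}\le\frac{b_n}2\sum_jN_j|\xi_j|^2$. For large $n$, independence gives
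\[
\mathbb E[e^{\theta Q_{\bar K}};G_i]\le\prod_j\mathbb E\big[e^{b'N_j|\xi_j|^2/2};\,|\xi_j|\le2\e\big].
\]
By Stirling's formula, $\mathbb P(\xi_j=\xi)\le CN_j^{-(r-1)/2}e^{-N_jS(p+\xi|p)}$ for $|\xi|\le2\e$. By \eqref{ent}, factor $j$ is therefore at most
\[
CN_j^{-(r-1)/2}\sum_\xi e^{-(b''-b')N_j|\xi|^2/2},
\]
where $\xi$ runs over a translate of the lattice $N_j^{-1}\{z\in\Z^r:\sum_az_a=0\}$. This Gaussian sum is $O(N_j^{(r-1)/2})$. The number of cubes is fixed, so \eqref{orderone} follows.

\medskip\noindent
\textbf{Step 4: Conclusion.} By \eqref{tilt} and \eqref{orderone},
\[
\log\frac{\mu_{\Delta_n,r}(G_i)}{\mu_{\Delta_n,r}(G_0)}=N(\varphi_n^i-\varphi_n^0)+O(1).
\]
By (LD), the complement of $\bigcup_iG_i$ has exponentially small probability. Since $D_n=o(N)$, each $G_i$ then has probability $e^{-o(N)}$, and the complement is negligible compared with each of them. As $\e<1/6$, color $i$ occupies more than half of the sites on $G_i$ for $i\ge1$, and no color does so on $G_0$. The claim now follows from \eqref{gap}. \Cox

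\subsection{Proof of Theorem \ref{profiles}}

Fix $u\in\T$. All sets $\Lambda_n$ below avoid $x_n$. For $p\in\MM_r(\rho)$ put $X(p)=\sum_a\exp(\beta J*(\rho p_a)(u))$. By (LD) and the uniform continuity of $J$, whenever $\Lambda_n\Rightarrow\rho$,
\begin{equation}\label{sandwich}
\inf_{\MM_r(\rho)}X\le\liminf_nA_{n,r}(\Lambda_n)\le\limsup_nA_{n,r}(\Lambda_n)\le\sup_{\MM_r(\rho)}X .
\end{equation}
Let $p$ be given by $w$ and colors $a_i$ as in Proposition \ref{structure}(b). Put $g_i=\beta J*(w1_{C_i})(u)$ and $g=\sum_ig_i=\beta J*w(u)$. Since $e^t-1$ is superadditive on $[0,\infty)$,
\begin{equation}\label{Xp}
X(p)=e^{\beta J*\rho(u)/r}e^{-g/r}\sum_a\exp\Big(\sum_{i:a_i=a}g_i\Big)\le re^{\beta J*\rho(u)/r}\psi_r(g).
\end{equation}
Equality holds if $u$ lies in at most one of the sets $\Gamma(C_i)$. Define
\begin{align*}
A_r^+(\rho)&:=re^{\beta J*\rho(u)/r}\,\psi_r\big(\beta J*\overline w(u)\big),\\
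A_r^-(\rho)&:=re^{\beta J*\rho(u)/r}\prod_{C\text{ island of }\underline w}\psi_r\big(\beta J*(\underline w1_C)(u)\big).
\end{align*}
For $r=1$ both equal $e^{\beta J*\rho(u)}=\lim_nA_{n,1}(\Lambda_n)$. For $r\ge2$, $\psi_r$ is the moment generating function of a centered Bernoulli variable with parameter $1/r$. Hence $\log\psi_r$ vanishes at $0$ and is strictly increasing and strictly convex on $[0,\infty)$. In particular $\psi_r(g+g')>\psi_r(g)\psi_r(g')$ for $g,g'>0$. So $A_r^-(\rho)\le A_r^+(\rho)$. The inequality is strict if $J*(\overline w-\underline w)(u)>0$, or if $u\in\Gamma(C)\cap\Gamma(C')$ for two different islands of $\underline w$.

\begin{lem}\label{lower}
Let $r\ge1$ and let $\rho$ be a density. For $\e\in(0,1)$ there are an open set $U^\e$ and a density $\rho^\e\le(1-\e)\rho$ vanishing outside $U^\e$, such that $\rho^\e\to\rho$ in $L^1$ as $\e\to0$, and
\[
\limsup_nA_{n,r}(\Lambda_n)\le A_r^-(\rho)\qquad\text{whenever }\Lambda_n\Rightarrow\rho^\e\text{ and }\Lambda_n/n\subset U^\e .
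\]
\end{lem}

\noindent\textbf{Proof:}
For $r=1$ take $U^\e=\T$ and $\rho^\e=(1-\e)\rho$. For $r\ge2$ let $C_1,\dots,C_L$ be the islands of $\underline w$ and let $C_0$ be the rest of $\{\rho>0\}$. These sets are pairwise separated by \eqref{island}. Take $F_i$ and $U_i$ from Lemma \ref{sep}(b), and put
\[
\rho^{\e,i}=(1-\e)\rho1_{F_i},\qquad\rho^\e=\sum_{i=0}^L\rho^{\e,i},\qquad U^\e=\bigcup_{i=0}^LU_i .
\]
The sets $\Lambda_n^i=\{x\in\Lambda_n:x/n\in U_i\}$ satisfy $\Lambda_n^i\Rightarrow\rho^{\e,i}$, because $\rho^\e$ vanishes on $\partial U_i$. All couplings between different sets $\Lambda_n^i$ are exactly zero. By independence and color symmetry,
\[
\frac{A_{n,r}(\Lambda_n)}r=\prod_{i=0}^L\frac{A_{n,r}(\Lambda_n^i)}r .
\]
Every $w\in\WW_r(\rho^{\e,i})$ vanishes outside $C_i$ and satisfies $w\le\underline w$ by Lemma \ref{compare}(a). So \eqref{sandwich} and \eqref{Xp} bound the upper limit of factor $i$ by
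\[
e^{\beta J*(\rho1_{C_i})(u)/r}\,\psi_r\big(\beta J*(\underline w1_{C_i})(u)\big).
\]
Since $\underline w1_{C_0}=0$, the product of these bounds is $A_r^-(\rho)/r$. \Cox

\medskip\noindent
\textbf{Part (i):} If the stated condition holds, then in each class \eqref{Xp} is an equality for all maximizers, with the same right side. Now \eqref{sandwich} and \eqref{kernel} give regularity and \eqref{limit}.

Suppose that the condition fails. Write $A_k^\pm=A_{r_k}^\pm(\rho_k)$. We can choose $u$ such that $A_k^-<A_k^+$ for at least one $k$. We claim that for \emph{every} $k$ there is a sequence $\eta_n\to\alpha$ with
\begin{equation}\label{push}
\liminf_n\gamma_n^u(k|\eta_n)\ge\frac{A_k^+}{A_k^++\sum_{l\ne k}A_l^-}.
\end{equation}
The right side is at least $A_k^-/\sum_lA_l^-$, with strict inequality for at least one $k$. If $\alpha$ were regular, we would obtain $\sum_k\gamma^u(k|\alpha)>1$, which is absurd.

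To prove the claim, fix $k$. For $l\ne k$ take $\rho_l^\e$ and $U_l^\e$ from Lemma \ref{lower}, and put
\[
\rho_k^\e:=1-\sum_{l\ne k}\rho_l^\e\ge\rho_k+\e(1-\rho_k)\ge\e .
\]
Choose $\eta_n^\e\to\alpha^\e:=(\rho_1^\e,\dots,\rho_s^\e)$. For $l\ne k$, only $o(N)$ sites with label $l$ lie in the closed set $\T\setminus U_l^\e$, and we give these the label $k$. Then Lemma \ref{lower} bounds the upper limit of the weight of class $l$ in \eqref{kernel} by $A_l^-$.

The weight of class $k$ has lower limit at least $A_k^+$. This is clear if $r_k=1$, so let $r_k\ge2$ and $w\in\WW_{r_k}(\rho_k^\e)$. As $\rho_k^\e>0$, \eqref{island} and Lemma \ref{sep}(a) show that $w$ has at most one island. So \eqref{Xp} is an equality. Moreover $w$ dominates the largest element of $\WW_{r_k}(\rho_k)$. If $\rho_k\not\equiv1$, this is Lemma \ref{compare}(b). If $\rho_k\equiv1$, then $\rho_k^\e\equiv1$, and $\WW_{r_k}(1)$ has a single element by Lemma \ref{flat}(a), since $\alpha$ is not saturated. The lower bound now follows from \eqref{sandwich}.

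Thus \eqref{push} holds for each of the sequences $(\eta_n^\e)_n$. Since $\alpha^\e\to\alpha$, we may take $\eta_n=\eta_n^{\e_n}$ with $\e_n\to0$ sufficiently slowly.

\medskip\noindent
\textbf{Part (ii):} Let $\rho_k\equiv1$, $r=r_k\ge3$ and $\beta=\beta_c(r)$. Along any sequence $\eta_n\to\alpha$ the weight of a class $l\ne k$ tends to $r_l$. We must therefore decide whether $A_{n,r}(\Lambda_n)$ has one and the same limit for all $\Lambda_n\Rightarrow1$.

On $\MM_r(1)$ the function $X$ takes the value $A^-=re^{\beta/r}$ at $\eq$ and the value $A^+=A^-\psi_r(\beta m_c)>A^-$ at the other maximizers. By \eqref{sandwich}, every lower limit is at least $A^-$. If $\Lambda_n\Rightarrow1-\e$, then $A_{n,r}(\Lambda_n)\to re^{\beta(1-\e)/r}$ by Lemma \ref{flat}(b). So a diagonal sequence $\Lambda_n\Rightarrow1$ attains the limit $A^-$.

Next we show that $A_{n,r}(\Lambda)$ is increasing in $\Lambda$. Expanding the exponential in \eqref{defA} gives
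\[
A_{n,r}(\Lambda)=r+\sum_{\emptyset\ne V\subset\Lambda}\mu_{\Lambda,r}(\sigma\text{ is constant on }V)\prod_{y\in V}(e^{K_{x_ny}}-1).
\]
Consider the random-cluster measure with cluster weight $r$ and edge parameters $1-e^{-K_{xy}}$ inside $\Lambda$, and zero on all other edges. The probability in the sum is the expectation of $r^{1-c(V)}$ under this measure, where $c(V)$ is the number of clusters meeting $V$. This is an increasing function of the edge configuration. For $r\ge1$ the random-cluster measure is stochastically increasing in its edge parameters, see \cite[Chapters 1 and 3]{Gr06}. The monotonicity follows.

Consequently $\alpha$ is regular if and only if, for every $u$, $A_{n,r}(\Lambda_n^\circ)\to A^-$, where $\Lambda_n^\circ=\Delta_n\setminus\{x_n\}$. The marginal of $\mu_{\Delta_n,r}$ on $\Lambda_n^\circ$ has density $X_{\Lambda_n^\circ}/A_{n,r}(\Lambda_n^\circ)$ with respect to $\mu_{\Lambda_n^\circ,r}$. Hence, by (LD),
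\[
\frac1{A_{n,r}(\Lambda_n^\circ)}=\mu_{\Delta_n,r}\Big[\frac1{X_{\Lambda_n^\circ}}\Big]=\frac{1-\omega_n}{A^-}+\frac{\omega_n}{A^+}+o(1).
\]
By Proposition \ref{weights}, this tends to $1/A^-$ exactly when $D_n\to-\infty$.

\medskip\noindent
\textbf{Part (iii):} By definition, the set of bad profiles is the closure of the set of irregular ones. By Proposition \ref{structure}(b), a maximizer is unique up to a global permutation exactly when $\WW_r(\rho)$ has one element and this element has at most one island. So all irregular profiles lie in $\UU$, by (i) and (ii). It remains to approximate a regular $\alpha\in\UU$ by irregular profiles.

Such an $\alpha$ is not saturated, by (ii) and the definition of $\UU$. By (i) there is a class $k$ for which $w_k$ has two different islands $C_1,C_2$. We enlarge the second island until some point interacts with both. Let $E=\T\setminus\Gamma(C_1)$, and define a profile $\alpha'$ by
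\[
\rho_k'=\rho_k+\e(1-\rho_k)1_E,\qquad\rho_l'=(1-\e1_E)\rho_l\quad(l\ne k).
\]
By \eqref{island}, $\{\rho_k'>0\}$ is the union of the separated sets $C_1$ and $E\supset C_2$. In particular $\rho_k'$ is neither identically $0$ nor identically $1$, so $\alpha'$ is not saturated. By the first claim of Lemma \ref{compare} there is $w'\in\WW_{r_k}(\rho_k')$ with $w'\ge w_k$. Since islands are connected, $C_1$ is an island of $w'$, and $C_2$ lies in an island $C_2'\subset E$ of $w'$.

Suppose that $\Gamma(C_2')$ and $\Gamma(C_1)$ are disjoint. Then $\Gamma(C_2')\subset E\subset\{\rho_k'>0\}$, and \eqref{island} gives $\Gamma(C_2')=C_2'$. So $C_2'$ is separated from its complement, which contains $C_1$. This contradicts Lemma \ref{sep}(a). Hence $\alpha'$ is irregular by (i). Finally, $\alpha'\to\alpha$ as $\e\to0$. \Cox

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{profiles}(iii), the model is Gibbs if and only if $\UU$ is empty. Since $s\ge2$, every density is the $k$-th component of some profile. That profile is not saturated if the density is neither identically $0$ nor identically $1$. We can therefore examine the classes one at a time. Classes of size one contribute nothing to $\UU$.

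\medskip\noindent
\textbf{Classes of size two.} By Proposition \ref{structure}(c), such a class contributes to $\UU$ if and only if, for some $\rho$, the element $w$ of $\WW_2(\rho)$ has at least two islands. We show that this happens exactly when $\kappa(J)>2/\beta$, that is, when $\beta>\bsep(J)$.

On an island $C$, equation \eqref{EL} gives
\[
0<w=\rho\tanh\big(\tfrac\beta2J*(w1_C)\big)<\tfrac\beta2J*(w1_C).
\]
Multiplying by $w$ and integrating over $C$ yields $\lambda(C)>2/\beta$. So the existence of two islands implies $\kappa(J)>2/\beta$.

Conversely, let $E_1,E_2$ be separated with $\lambda(E_i)>2/\beta$, and put $\rho=1_{E_1\cup E_2}$. Then $\Psi_\rho(w)=\Psi_\rho(w1_{E_1})+\Psi_\rho(w1_{E_2})$. Taking absolute values and truncating, we find bounded functions $v_i\ge0$ vanishing outside $E_i$ with $\frac\beta2\langle v_i,J*v_i\rangle>\|v_i\|_2^2$. Since $I_2(m)=m^2+O(m^4)$, we have $\Psi_\rho(tv_i)>0$ for small $t>0$. The maximizer is therefore nonzero on both sets, and it has at least two islands.

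\medskip\noindent
\textbf{Classes of size $r\ge3$.} We apply Lemma \ref{flat}. If $\beta<\beta_c(r)$, the class contributes nothing. If $\beta>\beta_c(r)$, it contributes the profiles with $\rho_k\equiv\beta_c(r)/\beta$. If $\beta=\beta_c(r)$, uniqueness fails only for $\rho_k\equiv1$. This profile is saturated, and it belongs to $\UU$ unless $D_n\to-\infty$. As $\beta_c$ is strictly increasing, these classes together contribute nothing exactly when condition (ii) holds. \Cox

\subsection{Proof of Proposition \ref{values}}

\textbf{Part (a):} Let $v_1,v_2\ge0$ be unit vectors supported on separated sets. Choose $c_1,c_2$ with $c_1^2+c_2^2=1$ such that $f=c_1v_1+c_2v_2$ has mean zero. Then
\[
\min_i\langle v_i,J*v_i\rangle\le\sum_ic_i^2\langle v_i,J*v_i\rangle=\langle f,J*f\rangle\le\sup_{\ell\ne0}\hat J(\ell).
\]
The supremum lies in $[0,1)$, since $\hat J(\ell)<1$ for $\ell\ne0$ and $\hat J(\ell)\to0$. This gives the lower bound on $\bsep$. If there is a separated pair of sets of positive measure, then $\{J=0\}$ has an interior point by Lemma \ref{sep}(b). If $z$ is such a point and $J(0)>0$, then small balls around $0$ and $z$ are separated, and $\lambda$ is positive on both.

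\medskip\noindent
\textbf{Part (b):} The arcs $[0,\frac12-R]$ and $[\frac12,1-R]$ are separated, so $\kappa(J)\ge\lambda([0,\frac12-R])$. Let $E_1,E_2$ be any separated pair of positive measure, and take nonempty compact sets $F_i\subset E_i$ from Lemma \ref{sep}(b). They are at distance at least $R$, and the complement of their union contains two disjoint arcs leading from one to the other. Hence $|F_1|+|F_2|\le1-2R$. Letting $\e\to0$, we see that one of the $E_i$ has measure at most $\frac12-R$.

The rearrangement inequality on the circle \cite{BT76} states that $\langle f,J*f\rangle\le\langle f^*,J*f^*\rangle$ for $f\ge0$ and symmetric nonincreasing $J$, where $f^*$ is the symmetric decreasing rearrangement. It gives $\lambda(E_i)\le\lambda([0,\frac12-R])$ for that set.

For the example take $E=[-\frac18,\frac18]$ and $f(x)=\cos(8zx)1_E(x)$. For $x,y\in E$ we have $J(x-y)=4-16|x-y|$, so $(J*f)''=-32f$ inside $E$. The even function $J*f-f/(2z^2)$ is therefore constant on $E$. Its value at $\frac18$ is $\frac{\sin z}{2z}-\frac{\cos z}{2z^2}=0$. Thus $f$ is a positive eigenfunction on $E$, and $\lambda(E)=1/(2z^2)$.

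\medskip\noindent
\textbf{Part (c):} Let $L=\frac12-R$. The slab $E=\{0<x_1<L\}$ is separated from its translate by $\frac12$ in the first coordinate. The Lipschitz function $f=\sin(\pi x_1/L)1_E$ satisfies
\[
\|f-f(\cdot-z)\|_2\le|z_1|\,\|\partial_1f\|_2=\frac{\pi|z_1|}L\|f\|_2 .
\]
From $\langle f,J_R*f\rangle=\|f\|_2^2-\frac12\int J_R(z)\|f-f(\cdot-z)\|_2^2\,dz$ we obtain
\[
\kappa(J_R)\ge1-\frac{2\pi^2vR^2}{(1-2R)^2}.
\]
In the other direction, $\hat J_R(\ell)=\hat j(R\ell)$, where
\[
\hat j(\xi)=\int j(z)\cos(2\pi\xi\cdot z)\,dz=1-2\pi^2v|\xi|^2+O(|\xi|^4),
\]
and $\sup_{|\xi|\ge c}\hat j(\xi)<1$ for every $c>0$. So (a) gives $\kappa(J_R)\le1-2\pi^2vR^2+O(R^4)$. Hence $\kappa(J_R)=1-2\pi^2vR^2+O(R^3)$, and the expansion of $\bsep(J_R)$ follows. \Cox

\end{document}
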